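# Rays and flips: comparing triangulations with pseudo-triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brönnimann, Kettner, Pocchiola and Snoeyink conjectured that every planar point set in general position has at least as many pointed pseudo-triangulations as triangulations. Aichholzer, Orden, Santos and Speckmann proposed a stronger inequality, in which the $i$ interior points are made pointed one at a time. Published evidence comes from small point sets and from a few families that can be enumerated.

We prove an averaged form of the stronger inequality for every point set, with an error term that vanishes at the first step. Consequently, pseudo-triangulations with exactly $m$ pointed interior vertices outnumber triangulations for $1\le m\le 2i/3$, and pseudo-triangulations of all kinds outnumber them by a factor of at least $1.84^i$. We also prove both conjectures for point sets whose interior points lie on convex pockets. The case $m=i$ for arbitrary point sets, which is the original conjecture, is not settled here.

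## 1. Introduction

Let $S$ be a set of $n\ge3$ points in the plane, no three collinear. Let $I$ be the set of its points interior to the convex hull, and put $i=|I|$ and $h=n-i$. For $W\subseteq I$, let $\mathcal P_W$ be the set of pseudo-triangulations of $S$ whose pointed interior vertices are exactly those of $W$ (Definition 2.1). Thus $\mathcal P_\varnothing$ consists of the triangulations of $S$, and $\mathcal P_I$ of its pointed pseudo-triangulations. We write
$$t=|\mathcal P_\varnothing|,\qquad p_m=\sum_{|W|=m}|\mathcal P_W|.$$

Brönnimann, Kettner, Pocchiola and Snoeyink [3] conjectured that
$$p_i\ge t,\tag{1.1}$$
with equality only in convex position, and checked this for $n\le10$. The question is Problem 40 of The Open Problems Project [4]. Randall, Rote, Santos and Snoeyink [8] treated the case $i=1$.

Aichholzer, Orden, Santos and Speckmann [2] proposed the stronger inequality
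$$|\mathcal P_{W\cup\{v\}}|\ge|\mathcal P_W|\qquad(v\in I\setminus W),\tag{1.2}$$
and verified it for double circles and their relatives, single chains and double chains. It would imply $p_m\ge\binom im t$, and hence that there are at least $2^it$ pseudo-triangulations in all.

The bound $|\mathcal P_{W\cup\{v\}}|\le3|\mathcal P_W|$ in the other direction always holds [2, 8], because there are at most three edges whose removal makes $v$ pointed. Lower bounds are harder, since there may be no such edge (Example 2.4). Our main result is a lower bound valid for every point set.

**Theorem 1** (Theorem 4.2). *For every proper subset $W$ of $I$,*
$$\sum_{v\in I\setminus W}|\mathcal P_{W\cup\{v\}}|>\Bigl(i-\tfrac32|W|\Bigr)|\mathcal P_W|.$$

Summing (1.2) over $v$ would give the coefficient $i-|W|$. Theorem 1 attains this for $W=\varnothing$, and falls short of it by $|W|/2$ in general. Because of this loss **we do not prove (1.1) in general**. We obtain the corresponding statement for the first two thirds of the numbers $p_1,\dots,p_i$.

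**Theorem 2** (Corollary 4.4). *We have $p_m\ge(3/2)^m\,t$ for $0\le m\le 2i/3$, and*
$$\sum_m p_m\ge(5/2)^{2i/3}\,t\ge1.84^i\,t.$$

For comparison, Sharir and Sheffer [11] show that when $h=3$, a random triangulation has on average at least $i/30$ interior vertices of degree three. Removing edges at these vertices gives $\sum_m p_m\ge4^{i/30}t$, where $4^{1/30}<1.05$. We know of no better published bound on this ratio.

Their result also gives $i/10$ non-flippable interior edges on average. The case $W=\varnothing$ of Theorem 1 improves this tenfold.

**Theorem 3** (Corollary 4.3). *If $i\ge1$, a uniformly random triangulation of $S$ has, in expectation, more than $i$ interior edges that cannot be flipped. Equivalently, the flip graph of triangulations has average degree less than $2n-h-3$.*

The method, developed in Section 3, is to disregard most flips. We fix a ray from a vertex, and keep only the flips that delete or create an edge at this vertex next to the ray. In a triangulation there are two candidate edges to delete and at most one to create. Deletions and creations are equally numerous in total, so on average at least one deletion is obstructed.

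Double counting over flips is the basic tool of Sharir and Welzl [12] and of Razen and Welzl [9]. We have not seen it restricted to a ray before.

Finally, in Section 5 we show that a well-chosen ray gives (1.2) for an individual vertex.

**Theorem 4** (Theorem 5.2 and Corollary 5.5). *Inequality (1.2) holds strictly, for every $W$, whenever $v$ is a vertex of a pocket of $S$. If every interior point is a vertex of a pocket, then (1.1) holds, with equality only in convex position.*

This covers double circles, single chains and double chains by one argument that needs no enumeration. It also allows any number of chains, of arbitrary lengths.

## 2. Pseudo-triangulations and flips

We begin by recalling the basic notions, referring to [10] for a survey.

**Definition 2.1.** A *pseudo-triangle* is a simple polygon with exactly three convex angles, called its *corners*. The corners divide the boundary into three paths, called its *sides*. Each side is *opposite* the corner that it does not contain.

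A *pseudo-triangulation* of $S$ is a plane straight-line graph with vertex set $S$ which contains the edges of the convex hull, and whose bounded faces are pseudo-triangles. A vertex is *pointed* if one of its angles exceeds $\pi$. An edge is *interior* if it is not an edge of the convex hull.

Every extreme point of a pseudo-triangle is a corner. Hence a pseudo-triangle is contained in the triangle spanned by its corners.

We use the following standard description of flips.

**Theorem 2.2** ([1, 6]; see also [10, §3]). *Let $P\in\mathcal P_W$, and let $e$ be an interior edge of $P$, lying between the faces $\Delta_1$ and $\Delta_2$. Let $Q$ be the polygon obtained by gluing these faces along $e$ only. Let $c_k$ be the corner of $\Delta_k$ opposite the side containing $e$. Exactly one of the following holds.*

*(a) $P-e\in\mathcal P_{W\cup\{v\}}$ for an endpoint $v\in I\setminus W$ of $e$.*

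*(b) The graphs $P-e$ and $P$ have the same pointed vertices. The shortest path in $Q$ from $c_1$ to $c_2$ has exactly one segment $e'$ not on the boundary of $Q$, and $P'=P-e+e'$ lies in $\mathcal P_W$. The same construction applied to $(P',e')$ uses the same polygon $Q$ and returns $(P,e)$.*

*Moreover, for each $v\in W$ there is exactly one edge $f$ such that $P+f\in\mathcal P_{W\setminus\{v\}}$.*

In case (a) we call $e$ *removable*, or *removable at $v$*. In case (b) we call $e$ *flippable*, and $(P',e')$ the *flip* of $(P,e)$. For triangulations this is the usual flip in a convex quadrilateral. We write $\operatorname{rem}(P)$ for the number of removable edges of $P$.

Every point set has a pointed pseudo-triangulation [10]. The last assertion of Theorem 2.2 therefore shows that every $\mathcal P_W$ is non-empty. It also gives the following count, which is the starting point of [2, 8].

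**Lemma 2.3.** *For $v\in I\setminus W$, the number of pairs $(P,e)$ with $P\in\mathcal P_W$ and $e$ removable at $v$ is $|\mathcal P_{W\cup\{v\}}|$. Consequently*
$$\sum_{P\in\mathcal P_W}\operatorname{rem}(P)=\sum_{v\in I\setminus W}|\mathcal P_{W\cup\{v\}}|.$$

*Proof.* By the last assertion of Theorem 2.2, the map $(P,e)\mapsto P-e$ is a bijection onto $\mathcal P_{W\cup\{v\}}$. Each removable edge is removable at exactly one vertex, so the formula follows by summing over $v$. ∎

**Example 2.4.** Let $S$ consist of the vertices of a regular pentagon and its centre $v$. There are five triangulations in which $v$ has degree three, five in which it has degree four, and one in which it has degree five. These have three, two and no removable edges respectively. Thus $t=11$ and $p_1=25$. The last triangulation shows that Theorem 3 can hold only on average.

## 3. Counting along a ray

Throughout this section we fix $W\subsetneq I$, a vertex $v\in I\setminus W$, and a ray $r$ from $v$ containing no other point of $S$.

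**Definition 3.1.** For $P\in\mathcal P_W$, let $\Delta_r(P)$ be the face that $r$ enters on leaving $v$. Since $v$ is not pointed, it is a corner of this face. We define

- $\rho_r(P)\in\{0,1,2\}$ to be the number of removable edges among the two edges of $\Delta_r(P)$ at $v$;
- $\sigma_r(P)$ to be the number of reflex vertices of $\Delta_r(P)$ on the side opposite $v$.

The side opposite $v$ thus has $1+\sigma_r(P)$ edges.

**Lemma 3.2.** *Let $e$ be a flippable edge of $\Delta_r(P)$ incident with $v$, and let $(P',e')$ be the flip of $(P,e)$. Then $e'$ lies on the side of $\Delta_r(P')$ opposite $v$. In particular, $v$ has smaller degree in $P'$ than in $P$.*

*Proof.* Let $Q$ be as in Theorem 2.2, and let $\theta$ be the angle of $Q$ at $v$ that is divided by $e$. It contains the initial part of $r$. It is convex, because $v$ is not pointed in $P-e$.

Now apply Theorem 2.2(b) to $(P',e')$. The edge $e$ is a segment of the shortest path in $Q$ between the corners opposite $e'$ in the two faces of $P'$ containing $e'$. A shortest path turns only at reflex angles. By general position, it cannot pass straight through a vertex. Hence the convex angle $\theta$ is at one end of this path.

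So one of these two faces has its corner opposite $e'$ in the angle $\theta$. This corner is not an endpoint of $e'$, so $e'$ does not divide $\theta$. The face therefore contains the whole of $\theta$, and hence is $\Delta_r(P')$. ∎

**Proposition 3.3.** *We have*
$$\sum_{P\in\mathcal P_W}\bigl(\rho_r(P)+\sigma_r(P)\bigr)>|\mathcal P_W|.$$

*Proof.* Let $A$ be the set of pairs $(P,e)$ with $P\in\mathcal P_W$ and $e$ a flippable edge of $\Delta_r(P)$ at $v$. Both edges of this face at $v$ are interior, since $v\in I$. Each is therefore removable or flippable, and
$$|A|=\sum_{P\in\mathcal P_W}\bigl(2-\rho_r(P)\bigr).$$
Let $B$ be the set of pairs $(P',e')$ with $P'\in\mathcal P_W$ and $e'$ an edge on the side of $\Delta_r(P')$ opposite $v$. Then
$$|B|=\sum_{P'\in\mathcal P_W}\bigl(1+\sigma_r(P')\bigr).$$

By Lemma 3.2, flipping defines a map $A\to B$. It is injective because flipping is an involution.

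Choose $P'\in\mathcal P_W$ in which the degree of $v$ is as large as possible. By the last sentence of Lemma 3.2, no pair $(P',e')$ is in the image. Hence $|A|<|B|$, which rearranges to the stated inequality. ∎

**Remark 3.4.** There are two reasons why Proposition 3.3 does not immediately give (1.2). The term $\sigma_r$ need not vanish, and an edge counted by $\rho_r$ may be removable at its other endpoint rather than at $v$. In Section 4 we control both effects by summing over $v$. In Section 5 we choose $r$ so that neither occurs.

## 4. Arbitrary point sets

Choose coordinates in which no two points of $S$ lie on a vertical line. For $W\subsetneq I$, let $R_W$ be the set of upward and downward vertical rays from the points of $I\setminus W$. Thus $|R_W|=2(i-|W|)$.

The reason for using parallel rays is that they enter different faces. This is a special case of the uniqueness of the tangent to a pseudo-triangle in a given direction, due to Pocchiola and Vegter [7].

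**Lemma 4.1.** *Let $P\in\mathcal P_W$. The faces $\Delta_r(P)$, for $r\in R_W$, are pairwise distinct. Consequently*
$$\sum_{r\in R_W}\rho_r(P)\le2\operatorname{rem}(P),\qquad\sum_{r\in R_W}\sigma_r(P)\le|W|.$$

*Proof.* Suppose that a vertical ray enters a face $\Delta$ from one of its corners. Then it also enters the triangle spanned by the corners of $\Delta$. This is possible only from the corner with the middle $x$-coordinate, and only in one of the two vertical directions. So $\Delta$ determines the ray.

A removable edge lies on two faces, and so contributes at most twice to the first sum.

A reflex vertex of a bounded face is a pointed interior vertex, and so belongs to $W$. It has only one reflex angle, and so contributes at most once to the second sum. ∎

We are now ready to prove the main theorem.

**Theorem 4.2.** *For every $W\subsetneq I$,*
$$\sum_{v\in I\setminus W}|\mathcal P_{W\cup\{v\}}|>\Bigl(i-\tfrac32|W|\Bigr)|\mathcal P_W|.$$

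*Proof.* Sum Proposition 3.3 over all $r\in R_W$, and apply Lemma 4.1 to each $P\in\mathcal P_W$. This gives
$$2\sum_{P\in\mathcal P_W}\operatorname{rem}(P)+|W|\,|\mathcal P_W|>2\bigl(i-|W|\bigr)|\mathcal P_W|.$$
The result now follows from Lemma 2.3. ∎

**Corollary 4.3.** *Suppose that $i\ge1$.*

*(a) There is $v\in I$ with $|\mathcal P_{\{v\}}|>t$.*

*(b) The expected number of non-flippable interior edges in a uniformly random triangulation of $S$ exceeds $i$.*

*(c) The flip graph of triangulations of $S$ has average degree less than $2n-h-3$.*

*Proof.* Taking $W=\varnothing$ in Theorem 4.2 gives $\sum_{v\in I}|\mathcal P_{\{v\}}|>it$, which implies (a). An interior edge is non-flippable exactly when it is removable, so (b) follows from Lemma 2.3. A triangulation has $3n-2h-3$ interior edges, and subtracting $i=n-h$ gives (c). ∎

The number $2n-h-3$ is the degree of every vertex in the flip graph of pointed pseudo-triangulations. Thus (c) is the analogue of (1.1) for the average degrees of the two flip graphs.

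**Corollary 4.4.** *Put $x=2i/3$.*

*(a) For $0\le m\le\lceil x\rceil$, we have $p_m\ge\bigl(\tfrac32\bigr)^m\binom xm\,t$. In particular, $p_m\ge(3/2)^m\,t$ for $m\le x$.*

*(b) The set $S$ has at least $(5/2)^{x}\,t$ pseudo-triangulations.*

*(c) A uniformly random pseudo-triangulation of $S$ has, in expectation, at least $2i/5$ pointed interior vertices.*

*Proof.* The case $i=0$ is trivial, so assume $i\ge1$. Sum Theorem 4.2 over all $W$ of size $m<i$. Each set of size $m+1$ arises as $W\cup\{v\}$ in $m+1$ ways, so
$$(m+1)\,p_{m+1}\ge\tfrac32(x-m)\,p_m.\tag{4.1}$$
This also holds for $m=i$ if we put $p_{i+1}=0$.

For (a), the factor $x-m$ is positive whenever $m<\lceil x\rceil$. The first claim therefore follows from (4.1) by induction, starting from $p_0=t$. If $m\le x$, then
$$\binom xm=\prod_{k=0}^{m-1}\frac{x-k}{m-k}\ge1,$$
which gives the second.

For (b), put $d=\lceil x\rceil$, so that $d\le i$. Taylor's theorem gives some $\xi\in(0,3/2)$ with
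$$\Bigl(\frac52\Bigr)^x=\sum_{m=0}^{d}\binom xm\Bigl(\frac32\Bigr)^m+\binom x{d+1}(1+\xi)^{x-d-1}\Bigl(\frac32\Bigr)^{d+1}.$$
The numbers $x,x-1,\dots,x-d+1$ are positive and $x-d\le0$. Hence the last term is not positive, and (b) follows from (a).

For (c), summing (4.1) over $0\le m\le i$ gives
$$\sum_m m\,p_m\ge i\sum_m p_m-\tfrac32\sum_m m\,p_m,$$
which rearranges to the claim. ∎

**Remark 4.5.** Inequality (4.1) gives no information once $m\ge2i/3$. The obstacle is the term $\sigma_r$: a reflex vertex on the side opposite $v$ can provide an additional way of creating an edge at $v$. When few vertices remain non-pointed, the bound $\sum_r\sigma_r\le|W|$ is too weak to be useful. Replacing $\frac32(x-m)$ by $i-m$ in (4.1) would prove (1.1), but we have not been able to do this.

## 5. Pockets

We now return to a single vertex, and give a condition under which both difficulties of Remark 3.4 disappear.

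**Definition 5.1.** Let $r$ be a ray from $v\in I$ containing no other point of $S$. We call $r$ *free* if, whenever $r$ enters the interior of a triangle $vab$ with $a,b\in S$, this triangle contains no further point of $S$.

**Theorem 5.2.** *If $v\in I$ has a free ray, then $|\mathcal P_{W\cup\{v\}}|>|\mathcal P_W|$ for every $W\subseteq I\setminus\{v\}$.*

*Proof.* Let $r$ be a free ray from $v$, and let $P$ be any pseudo-triangulation in which $v$ is not pointed. The ray enters the triangle spanned by the corners of $\Delta_r(P)$. Any reflex vertex of $\Delta_r(P)$ would be a further point of $S$ in this triangle. Hence $\Delta_r(P)$ has no reflex vertices, and in particular $\sigma_r(P)=0$.

Now let $P\in\mathcal P_W$, and suppose that an edge $e=vw$ of $\Delta_r(P)$ is removable at $w$. Then $P-e$ is a pseudo-triangulation in which $v$ is not pointed. The new reflex angle at $w$ lies in the face created by removing $e$, which is $\Delta_r(P-e)$. This contradicts the previous paragraph.

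Every edge counted by $\rho_r(P)$ is therefore removable at $v$. By Lemma 2.3 and Proposition 3.3,
$$|\mathcal P_{W\cup\{v\}}|\ge\sum_{P\in\mathcal P_W}\rho_r(P)>|\mathcal P_W|.\qquad∎$$

If $i=1$, every ray from the interior point that avoids the other points is free. So Theorem 5.2 recovers the inequality of [8].

**Definition 5.3.** A *pocket* of $S$ is a convex polygon $K$ with vertices in $S$ such that

(a) $K$ contains no point of $S$ other than its vertices;

(b) some edge of $K$ is an edge of the convex hull of $S$;

(c) no segment between two points of $S$ crosses an edge of $K$.

**Lemma 5.4.** *If $v\in I$ is a vertex of a pocket $K$, then $v$ has a free ray.*

*Proof.* Let $f$ be an edge of $K$ on the convex hull, and let $r$ be the ray from $v$ through the midpoint of $f$. This ray runs through the interior of $K$ and then leaves the convex hull. It therefore contains no other point of $S$.

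Suppose that $r$ enters a triangle $vab$. Then it crosses the segment $ab$, so either $ab=f$ or $ab$ meets the interior of $K$.

In the second case, $ab$ cannot leave $K$ through an edge, by (c). Nor can it leave through a vertex, by general position. So in both cases $a$ and $b$ are vertices of $K$. By (a) and convexity, the triangle $vab$ contains no further point of $S$. ∎

**Corollary 5.5.** *Suppose that every point of $I$ is a vertex of a pocket. Then $|\mathcal P_W|<|\mathcal P_{W'}|$ whenever $W\subsetneq W'\subseteq I$. In particular, (1.1) holds, with equality only if $S$ is in convex position.*

*Proof.* Add the points of $W'\setminus W$ one at a time, applying Lemma 5.4 and Theorem 5.2 at each step. ∎

**Example 5.6.** Take a convex polygon. Along any collection of its edges, place convex arcs that bulge slightly inwards and carry any numbers of points. These are the almost-convex polygons of Hurtado and Noy [5]. If the arcs are sufficiently flat, the points of each arc, together with the ends of its edge, form a pocket. So Corollary 5.5 applies.

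One arc on a triangle gives the single chain. Two arcs on opposite edges of a quadrilateral give the double chain. One point along every edge gives the double circle.

## References

[1] O. Aichholzer, F. Aurenhammer, P. Brass and H. Krasser, Pseudotriangulations from surfaces and a novel type of edge flip, *SIAM J. Comput.* **32** (2003), 1621–1653.

[2] O. Aichholzer, D. Orden, F. Santos and B. Speckmann, On the number of pseudo-triangulations of certain point sets, *J. Combin. Theory Ser. A* **115** (2008), 254–278.

[3] H. Brönnimann, L. Kettner, M. Pocchiola and J. Snoeyink, Counting and enumerating pointed pseudotriangulations with the greedy flip algorithm, *SIAM J. Comput.* **36** (2006), 721–739.

[4] E. D. Demaine, J. S. B. Mitchell and J. O'Rourke (eds.), *The Open Problems Project*, Problem 40: The number of pointed pseudotriangulations.

[5] F. Hurtado and M. Noy, Counting triangulations of almost-convex polygons, *Ars Combin.* **45** (1997), 169–179.

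[6] D. Orden and F. Santos, The polytope of non-crossing graphs on a planar point set, *Discrete Comput. Geom.* **33** (2005), 275–305.

[7] M. Pocchiola and G. Vegter, Topologically sweeping visibility complexes via pseudotriangulations, *Discrete Comput. Geom.* **16** (1996), 419–453.

[8] D. Randall, G. Rote, F. Santos and J. Snoeyink, Counting triangulations and pseudo-triangulations of wheels, in *Proc. 13th Canadian Conference on Computational Geometry* (2001), 149–152.

[9] A. Razen and E. Welzl, Counting plane graphs with exponential speed-up, in *Rainbow of Computer Science*, Lecture Notes in Comput. Sci. 6570, Springer (2011), 36–46.

[10] G. Rote, F. Santos and I. Streinu, Pseudo-triangulations: a survey, in *Surveys on Discrete and Computational Geometry*, Contemp. Math. 453 (2008), 343–410.

[11] M. Sharir and A. Sheffer, Counting triangulations of planar point sets, *Electron. J. Combin.* **18** (2011), P70.

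[12] M. Sharir and E. Welzl, Random triangulations of planar point sets, in *Proc. 22nd Symposium on Computational Geometry* (2006), 273–281.
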